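# Hamiltonian Self-Organisation and Stability of Dynamic Domains in Strongly Driven Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field Landau-Lifshitz equation of a ferromagnetic sphere in a rotating field is analysed for arbitrary damping and pump amplitude. Throughout the regime where dynamic domains exist, every diffuse initial state is shown to organise itself so that the local dynamics is hamiltonian, up to a distortion that is bounded for all time. For the stationary domain states a sharp nonlinear stability criterion is derived. It consists of two explicit inequalities. The first corrects the earlier conclusion that the collective modes are always damped, and the second cannot be seen in any linear analysis. Near a stable domain state every diffuse state converges to an exactly periodic motion.

---

A transverse rf field destabilises the uniform precession of a ferromagnet at the Suhl threshold [1]. Far above this threshold, simulations by Elmer [2] and by Plefka [3] produced domains that are stationary in the rotating frame. Plefka explained them with a mean-field model in which exchange and anisotropy are dropped to lowest order. He found the domain states of this model, showed that the motion in their walls is hamiltonian, and asked how general this tendency is. The wall profile was later obtained by a multiple-time expansion [4], and films were treated in [5].

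Two problems remain in this theory. First, the hamiltonian dynamics was derived with the mean magnetisation held at its stationary value, which presupposes a domain state with walls of negligible volume. Second, the stability analysis is linear, and all modes but four are marginal. These four collective modes were reported to be damped everywhere, on the basis of a weak damping calculation and of numerical evidence [3]. That conclusion is used as an input in [4].

Both problems are treated here, within the mean-field model and without further approximation. The starting point is that identical globally coupled units can evolve by Möbius maps. This is known for phase oscillators [6], for a single damped spin [7], and for ensembles on spheres or in the complex plane [8]. The mean logarithmic stretching used below is the potential of Douady and Earle [9], which also appears in [8]. Related self-tuning to marginal stability occurs in oscillator ensembles [10], and periodic states of repulsively coupled rotators on a circle were studied in [11]. To my knowledge these works contain neither the global bound nor the stability criterion obtained below.

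In the rotating frame and in reduced units the model of [3] reads

$$
\dot{\bf m}=({\bf H}-\omega{\bf e}_z)\times{\bf m}+\Gamma\,[{\bf H}-({\bf H}\cdot{\bf m}){\bf m}],\qquad {\bf H}={\bf h}-\overline{\bf m}. \tag{1}
$$

Here $|{\bf m}({\bf r},t)|=1$, $\ {\bf h}=h_\perp{\bf e}_x+h_\parallel{\bf e}_z$, and $\overline{\bf m}=\langle{\bf m}\rangle$, where the brackets denote the volume average. The parameters $\Gamma,\omega,h_\perp$ are positive. The abbreviations $d=h_\parallel-\omega$, $u^2=d^2+\Gamma^2$, $w^2=u^2+h_\perp^2$ and $G=1+\Gamma^2$ will be used.

The domain states of [3] are recalled in a convenient form. Put ${\bf b}={\bf h}-\omega{\bf e}_z$ and let ${\bf a}$ be the unique solution of

$$
{\bf b}\times{\bf a}+\Gamma({\bf h}-{\bf a})=0 . \tag{2}
$$

Then ${\bf h}-{\bf a}$ is orthogonal to ${\bf a}$ and to ${\bf b}$, and $R=|{\bf a}|$ satisfies

$$
R^2={\bf a}\cdot{\bf h}=\big[({\bf b}\cdot{\bf h})^2+\Gamma^2|{\bf h}|^2\big]/w^2 . \tag{3}
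$$

The fields ${\bf b}-{\bf a}=H_1{\bf e}_1$ and ${\bf h}-{\bf a}=H_2{\bf e}_2$ are orthogonal, with magnitudes $H_1=\omega u/w$ and $H_2=\omega h_\perp/w$. Let ${\bf e}_3={\bf e}_1\times{\bf e}_2$. For $R<1$, eq. (2) allows one to write

$$
{\bf a}=-\delta c\,{\bf e}_1+s\,{\bf e}_3,\qquad s=\Gamma h_\perp/u,\qquad c=(1-s^2)^{1/2},\qquad |\delta|<1 .
$$

With $\Omega=cH_1$ and $\tau=1-R^2=c^2(1-\delta^2)$ one has

$$
\Omega\delta=\omega\,(h_\parallel-\omega h_\perp^2/w^2),\qquad G\Omega\delta-\Omega^2=\omega\,(Gh_\parallel-\omega). \tag{4}
$$

A domain state ${\bf m}_{\rm dom}({\bf r})$ takes the values ${\bf m}_\pm=\mp c\,{\bf e}_1+s\,{\bf e}_3$ on sets $V_\pm$ of volume fractions $n_\pm=(1\pm\delta)/2$. Its mean is ${\bf a}$, and it exists precisely for $R<1$. Its stability is governed by

$$
D=\Omega^2\big[(\Omega-\delta)^2+\Gamma^2(\delta^2+\tau)\big]+\tau s^2\omega\,(Gh_\parallel-\omega), \tag{5}
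$$

$$
K=s^2(G\delta-2\Omega)/E,\qquad E=(\Omega-\delta c^2)^2+c^2(\Gamma^2+s^2). \tag{6}
$$

The results are stated first. A state is called *diffuse* if it takes no single value on a set of positive volume.

**(I)** *Let $R<1$ and $q=(1-R)^2/[32(1+|{\bf h}|)]$. Suppose that for some $0<\ell\le1$ and every unit vector ${\bf n}$, the spins with $|{\bf m}({\bf r},0)-{\bf n}|<\ell$ fill at most a fraction $q$ of the volume. Every diffuse state has such an $\ell$. Then for all ${\bf r},{\bf r}'$ and all $t\ge0$*

$$
\Lambda^{-1}\le\frac{|{\bf m}({\bf r},t)-{\bf m}({\bf r}',t)|}{|{\bf m}({\bf r},0)-{\bf m}({\bf r}',0)|}\le\Lambda,\qquad \Lambda=\frac{16}{q^2\ell^6}, \tag{7}
$$

*whenever the denominator is nonzero. In a moving chart of the sphere with distortion at most $\Lambda$, all spins obey one undamped precession equation. The threshold is sharp: for $R>1$ an open set of initial states collapses exponentially onto a homogeneous state.*

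**(II)** *For $R<1$ the collective modes are all damped if and only if $D>0$. For $D<0$ one of them has a real positive growth rate.*

**(III)** *The domain state is Lyapunov stable in the norm $\langle|{\bf m}-{\bf m}_{\rm dom}|^2\rangle^{1/2}$ if $D>0$ and $|K|<1$. It is unstable if $D<0$, and also if $D>0$ and $|K|>1$. In the stable case every sufficiently close diffuse state converges, uniformly in ${\bf r}$, to a periodic orbit of (1). On this orbit all spins have one common period, close to $2\pi/\Omega$.*

To prove (I), note that the right side of (1) is a conformal vector field on the unit sphere, the same for every ${\bf r}$. Hence ${\bf m}({\bf r},t)=g_t\,{\bf m}({\bf r},0)$ with a Möbius map $g_t$. This map solves an ordinary differential equation with smooth bounded velocity and exists for all times.

Any Möbius map $g$ is a rotation followed by a boost of some rapidity $\mu\ge0$. Its local stretching factor $j$ obeys the standard relations [12]

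$$
|g{\bf n}-g{\bf n}'|^2=j({\bf n})j({\bf n}')\,|{\bf n}-{\bf n}'|^2,\qquad
\frac4{j({\bf n})}=e^{\mu}|{\bf n}-{\bf n}_*|^2+e^{-\mu}|{\bf n}+{\bf n}_*|^2 \tag{8}
$$

with a unit vector ${\bf n}_*$. In particular $e^{-\mu}\le j\le e^\mu$, so it suffices to show $e^\mu\le\Lambda$. For two spins eq. (1) gives

$$
\frac{d}{dt}|{\bf m}-{\bf m}'|^2=-\Gamma\,{\bf H}\cdot({\bf m}+{\bf m}')\,|{\bf m}-{\bf m}'|^2 . \tag{9}
$$

Thus $d\ln j/dt=-\Gamma\,{\bf H}\cdot{\bf m}$, and $\Phi=-\langle\ln j\rangle$ satisfies $\dot\Phi=\Gamma\,{\bf H}\cdot\overline{\bf m}$.

Let $C=\langle{\bf m}{\bf m}^T\rangle-\overline{\bf m}\,\overline{\bf m}^T$. This matrix is nonnegative and has trace $S=1-|\overline{\bf m}|^2$. Averaging (1) gives

$$
\dot{\overline{\bf m}}={\bf b}\times\overline{\bf m}+\Gamma\,[{\bf H}-({\bf H}\cdot\overline{\bf m})\overline{\bf m}-C{\bf H}] . \tag{10}
$$

By (2), ${\bf a}\cdot({\bf b}\times\overline{\bf m})=\Gamma\,\overline{\bf m}\cdot({\bf h}-{\bf a})$. Together with ${\bf a}\cdot{\bf h}=R^2$ this yields, for every value of $R$,

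$$
{\bf a}\cdot\dot{\overline{\bf m}}=\Gamma\big[(1-{\bf a}\cdot\overline{\bf m})\,{\bf H}\cdot\overline{\bf m}+|\overline{\bf m}-{\bf a}|^2-{\bf a}\cdot C{\bf H}\big]. \tag{11}
$$

For $R<1$ the function $\Psi=\Phi+\ln(1-{\bf a}\cdot\overline{\bf m})$ therefore obeys the exact identity

$$
\dot\Psi=-\Gamma\,\frac{|\overline{\bf m}-{\bf a}|^2-{\bf a}\cdot C{\bf H}}{1-{\bf a}\cdot\overline{\bf m}} . \tag{12}
$$

If $S\le8q$, then $|\overline{\bf m}|-R\ge\frac34(1-R)$ and $|{\bf a}\cdot C{\bf H}|\le(1+|{\bf h}|)S\le\frac14(1-R)^2$. Hence $\dot\Psi<0$ whenever $S\le 8q$.

Now separate the spins that start within distance $\ell$ of ${\bf n}_*$ from the others. The former fill at most a fraction $q\le\frac14$, and the latter have $j\le4e^{-\mu}/\ell^2$. Eq. (8) then gives

$$
\frac\mu2-\ln\frac4{\ell^2}\le\Phi\le\mu,\qquad
S\le\langle|{\bf m}-g_t(-{\bf n}_*)|^2\rangle\le4q+\frac{16\,e^{-2\mu}}{\ell^2}. \tag{13}
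$$

Put $\Lambda_0=2/(\ell\sqrt q)$. If $\Psi\ge\ln2\Lambda_0$, then $\mu\ge\Phi\ge\ln\Lambda_0$, so $S\le8q$ and $\dot\Psi<0$. Since $\Psi(0)<\ln2$, it follows that $\Psi\le\ln2\Lambda_0$ for all $t\geq 0$. With (13) and $1-R\ge4\sqrt q$,

$$
e^{\mu/2}\le\frac{8\Lambda_0}{(1-R)\,\ell^2}\le\frac4{q\,\ell^3},
$$

which proves (7).

Next write $g_t=P_tO_t$, with a pure boost $P_t$ and a rotation $O_t$. The vectors ${\bf n}=P_t^{-1}{\bf m}$ obey $\dot{\bf n}=\boldsymbol\varpi(t)\times{\bf n}$, which is a hamiltonian equation. Such a factorisation always exists. The content of (7) is that the chart $P_t$ never degenerates and that $\boldsymbol\varpi$ stays bounded.

For $R>1$ consider homogeneous states, for which $C=0$. By (11) their flow points strictly into the cap ${\bf a}\cdot{\bf m}\ge1$, so the cap contains a fixed point. There (11) gives ${\bf H}\cdot{\bf m}=|{\bf m}-{\bf a}|^2/({\bf a}\cdot{\bf m}-1)>0$. Perturbations of zero mean decay at the rate $\Gamma\,{\bf H}\cdot{\bf m}$, and uniform ones at the rate $\Gamma({\bf H}\cdot{\bf m}+1)$. Eq. (1) is a smooth differential equation on the space of bounded functions, so this fixed point is exponentially stable in the supremum norm. This completes (I).

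Turning to (II), put ${\bf f}_\pm=s\,{\bf e}_1\pm c\,{\bf e}_3$ and displace ${\bf m}_\pm$ by ${\rm Re}\,\xi_\pm\,{\bf e}_2+{\rm Im}\,\xi_\pm\,{\bf f}_\pm$. In these coordinates ${\bf m}_\pm\times$ acts as $-i$. With $\boldsymbol\eta=\overline{\bf m}-{\bf a}$ and $\gamma=\Gamma+i$, the linearised equations are

$$
\dot\xi_\pm=\pm i\Omega\,\xi_\pm-\gamma\,(\eta_2+i\,{\bf f}_\pm\cdot\boldsymbol\eta),\qquad
\boldsymbol\eta=\sum_\pm n_\pm({\rm Re}\,\xi_\pm\,{\bf e}_2+{\rm Im}\,\xi_\pm\,{\bf f}_\pm)+{\bf F}. \tag{14}
$$

The source ${\bf F}$ is included for later use. Eqs. (14) are abbreviated as $\dot\xi=M\xi+B{\bf F}$ and $\boldsymbol\eta=L\xi+{\bf F}$.

Since ${\bf f}_+\cdot{\bf f}_-=s^2-c^2$, each domain acts on the other through $s^2\xi+c^2\bar\xi$. With $A_\pm=\lambda\mp i\Omega+\gamma n_\pm$, and with $\lambda$ treated as real under conjugation, the characteristic polynomial of $M$ is

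$$
\chi=|A_+A_-|^2-2n_+n_-{\rm Re}\big[s^4\bar\gamma^2A_+A_-+c^4GA_+\bar A_-\big]+n_+^2n_-^2G^2(c^2-s^2)^2 .
$$

This agrees with the characteristic equation of [3]. Expanding, with $4n_+n_-c^2=\tau$, one finds

$$
\chi=(\lambda^2+\Gamma\lambda+\Omega^2-\Omega\delta)^2+(\lambda+\Gamma\Omega\delta)^2
+\tau\big[(\Gamma^2s^2-1)\lambda^2+s^2G(\Gamma\lambda+\Omega\delta)+(\Gamma^2-s^2)\Omega^2\big].
$$

The coefficients $a_k$ of $\lambda^k$ are

$$
a_3=2\Gamma,\quad a_2=\Gamma^2(1+\tau s^2)+R^2+2\Omega(\Omega-\delta),\quad a_1=\Gamma(2\Omega^2+\tau s^2G),\quad a_0=D,
$$

where (4) is used for $a_0$. By the Routh-Hurwitz criterion, all roots have negative real part exactly when $a_3$, $a_1$, $a_0$ and $a_1a_2a_3-a_1^2-a_0a_3^2$ are positive. The last quantity equals

$$
4\Gamma^2Gs^2(1-\delta^2)\Big\{(1+c^2)\Omega^2-2c^2\delta\,\Omega+\frac{c^2}2\Big[\Gamma^2\Big(1+\frac{\tau s^2}2\Big)+R^2-\frac{\tau s^2}2\Big]\Big\}.
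$$

Because $R^2-\tau s^2/2\ge\delta^2c^2+s^2/2\ge2c^2\delta^2/(1+c^2)$, completing the square in $\Omega$ shows that the braces are at least $c^2\Gamma^2/2$. Only the condition $D>0$ remains. If $D<0$, then $\chi(0)<0$ and $\chi$ has a positive root. This proves (II). It also proves the instability for $D<0$ in (III), since states constant on $V_\pm$ form an invariant four-dimensional system.

For the rest of (III) assume $D>0$. The static response of (14) is needed first. For constant ${\bf F}$, eliminating $\xi_\pm$ from the stationary equations gives $T\boldsymbol\eta=\Omega{\bf F}$ with

$$
T=\begin{pmatrix}\Omega-\delta s^2&\Gamma\delta s&-sc\\-\Gamma\delta s&\Omega-\delta&-\Gamma c\\-sc&\Gamma c&\Omega-\delta c^2\end{pmatrix},\qquad \det T=D/\Omega .
$$

The first and third entries of the row $(\Gamma,s,0)\,{\rm adj}\,T$ are $\Gamma E$ and $\Gamma sc\,(2\Omega-G\delta)$. For ${\bf p}=(\Gamma{\bf e}_1+s\,{\bf e}_2)/c$, the stationary value of ${\bf p}\cdot\boldsymbol\eta$ is therefore

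$$
{\bf k}\cdot{\bf F}\equiv{\bf p}\cdot({\bf F}-LM^{-1}B{\bf F})=\kappa\Big(\frac{F_1}c-\frac{KF_3}s\Big)+k_2F_2,\qquad \kappa=\frac{\Gamma\Omega^2E}D>0 . \tag{15}
$$

The value of $k_2$ will not matter.

Adapted coordinates on the sphere are defined by

$$
{\bf m}=\frac{-cx\,{\bf e}_1+cy\cos\varphi\,{\bf e}_2+(s+y\sin\varphi)\,{\bf e}_3}{1+sy\sin\varphi},\qquad y=\sqrt{1-x^2},\qquad \zeta=\frac{y\,e^{i\varphi}}{1+x}. \tag{16}
$$

These are ordinary polar and stereographic coordinates composed with a boost. The poles ${\bf m}_\pm$ lie at $x=\pm1$, that is at $\zeta=0$ and $\zeta=\infty$. Near them $\xi_+\simeq2c\zeta$ and $\xi_-\simeq2c/\zeta$. Möbius vector fields are quadratic polynomials in $\zeta$, and for $\boldsymbol\eta=0$ eq. (1) becomes $\dot\zeta=i\Omega\zeta$. Thus $x$ is, up to normalisation, the constant of motion found in [3]. Two families of Möbius maps will be used,

$$
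U_\theta:\ \zeta\mapsto e^{i\theta}\zeta,\qquad Z_\xi:\ \zeta\mapsto\frac{2c\zeta+\xi_+}{2c+\xi_-\zeta}.
$$

Call a configuration *centred* if $\langle\psi(\zeta)\rangle=\langle\psi(1/\zeta)\rangle=0$, where $\psi(\zeta)=\zeta/(1+|\zeta|^2)^2$. This property is preserved by $U_\theta$. By the implicit function theorem, every state close to ${\bf m}_{\rm dom}$ in the mean square is the image of a nearby centred state under some $Z_\xi$ with small $\xi$. Put

$$
X=\langle x\rangle,\qquad W=\langle1-x^2\rangle,\qquad \sigma=W+|X-\delta| .
$$

For a centred configuration and any smooth function $f$ on the sphere,

$$
\langle f\rangle=\tfrac12(1+X)f({\bf m}_+)+\tfrac12(1-X)f({\bf m}_-)+O(W). \tag{17}
$$

Indeed, subtracting a combination of $1$, $x$ and the real and imaginary parts of $\psi(\zeta)$ and $\psi(1/\zeta)$ removes the values and gradients of $f$ at both poles. The remainder is $O(1-x^2)$. Here and below, the implied constants depend only on the model parameters and on finitely many derivatives of $f$.

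The centred initial state is now embedded in a curve of centred states ${\bf m}_\rho({\bf r})$, defined by

$$
d\zeta/d\rho=-\zeta+\beta_+-\beta_-\zeta^2 . \tag{18}
$$

The numbers $\beta_\pm(\rho)$ are fixed by requiring that both centring conditions persist. By (17) this is a linear system with matrix ${\rm diag}(n_+,n_-)+O(\sigma)$ and right side $O(W)$. So the curve exists as long as $\sigma$ is small, and $\beta=O(W)$.

The field $-\zeta$ vanishes at both poles. Hence, by (17), every average $\langle f\rangle$ changes along the curve at a rate $O(W)$, and so does $\beta$. Moreover $dx/d\rho=1-x^2+O(|\beta|)$, and the term in $\beta$ vanishes at both poles. Therefore any smooth function $Y(x)$ satisfies

$$
d\langle Y\rangle/d\rho=\langle Y'(x)(1-x^2)\rangle+O(W^2). \tag{19}
$$

The solution of (1) is sought in the form ${\bf m}(t)=Z_{\xi(t)}U_{\theta(t)}{\bf m}_{\rho(t)}$. At $\xi=\beta=0$ the velocity of this expression is

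$$
\dot\xi_+/2c+(i\dot\theta-\dot\rho)\,\zeta-\dot\xi_-\zeta^2/2c .
$$

Matching the three complex coefficients with those of (1) thus determines $(\dot\xi,\dot\theta,\dot\rho)$ as smooth functions of the small quantities $\xi$, $\boldsymbol\eta$ and $e^{\pm i\theta}\beta_\pm$. For $\xi=\boldsymbol\eta=0$ the result is $(0,\Omega,0)$, whatever $\beta$ is.

To first order, $\dot\xi$ is given by (14). At this order $Z_\xi$ does not alter the linear coefficient of the field $i\Omega\zeta$, so $i\dot\theta-\dot\rho$ equals the linear coefficient of the field (1). Up to $O(|\boldsymbol\eta|^2)$, that coefficient is the multiplier of the field at its zero near ${\bf m}_+$. The multiplier is $-i({\bf H}-\omega{\bf e}_z-i\Gamma{\bf H})\cdot{\bf m}$. Its square equals $-({\bf H}-\omega{\bf e}_z-i\Gamma{\bf H})^2$, because at a zero the tangential parts of ${\bf H}-\omega{\bf e}_z$ and $\Gamma{\bf H}$ are orthogonal and equally long. Expanding the root gives $i\Omega-\gamma(\eta_1-is\eta_2)/c$. Hence $\dot\rho={\bf p}\cdot\boldsymbol\eta$ to first order.

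Let $\Sigma=|\xi|+\sigma(\rho)$ and ${\bf F}(\rho,\theta)=\langle U_\theta{\bf m}_\rho\rangle-{\bf a}$. Eq. (17) shows that ${\bf F}=O(\sigma)$ and $\boldsymbol\eta=L\xi+{\bf F}+O(\Sigma^2)$. Consequently

$$
\dot\xi=M\xi+B{\bf F}+O(\Sigma^2),\qquad \dot\theta=\Omega+O(\Sigma),\qquad \dot\rho={\bf p}\cdot(L\xi+{\bf F})+O(\Sigma^2). \tag{20}
$$

The average of $(1+sy\sin\varphi)^{-1}$ over $\varphi$ is $1/\Delta$, where $\Delta=(c^2+s^2x^2)^{1/2}$. By (16), the average of ${\bf F}$ over $\theta$ has the components $-c(\langle x/\Delta\rangle-\delta)$, $\ 0$ and $c^2\langle1-1/\Delta\rangle/s$. By (15), the average of ${\bf k}\cdot{\bf F}$ is then $-\kappa I(\rho)$, with

$$
I=\langle Y\rangle-\delta,\qquad Y(x)=\frac x\Delta+\frac{Kc^2}{s^2}\Big(1-\frac1\Delta\Big),\qquad Y'(x)=\frac{c^2(1+Kx)}{\Delta^3}. \tag{21}
$$

Note that $Y(\pm1)=\pm1$, so $I=O(\sigma)$. The function $\Theta=\Omega^{-1}\int_0^\theta({\bf k}\cdot{\bf F}+\kappa I)\,d\theta'$ is periodic in $\theta$, and it is $O(\sigma)$ together with its first derivatives. For

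$$
\tilde\rho=\rho-{\bf p}\cdot LM^{-1}\xi-\Theta=\rho+O(\Sigma),
$$

eqs. (15) and (20) give the central relation

$$
d\tilde\rho/dt=-\kappa\,I(\rho)+O(\Sigma^2). \tag{22}
$$

Suppose now $|K|<1$. By (19) and (21), $dI/d\rho\ge c_0W$ with a constant $c_0>0$ as long as $\sigma$ is small. Since $d\sigma/d\rho=O(W)$, it follows that

$$
\sigma(\rho)\le\sigma(0)+O(|I(\rho)-I(0)|).
$$

Fix a small $\epsilon$. Take the initial state so close to ${\bf m}_{\rm dom}$ that $|\xi(0)|\le\epsilon$ and that its centred version has $\sigma\le\epsilon^2$ and $\langle|x-x_{\rm dom}|\rangle\le\epsilon^2$. The curve then extends over the whole interval, possibly unbounded, on which $|I|\le3\epsilon$. On this interval $\sigma=O(\epsilon)$ and $0\le dI/d\rho=O(\epsilon)$.

As long as $|I(\rho)|\le2\epsilon$, the damping (II) and eq. (20) give $\xi=O(\epsilon)$. Hence $\tilde\rho$ lies in the interval and $I(\tilde\rho)=I(\rho)+O(\epsilon^2)$, so that

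$$
d\tilde\rho/dt=-\kappa I(\tilde\rho)+O(\epsilon^2).
$$

This velocity points inward at every finite end of the subinterval $|I|\le\epsilon$. Thus $\tilde\rho$ never leaves the subinterval, and $|I(\rho)|<2\epsilon$ for all $t\geq0$.

Along the curve $\langle|dx/d\rho|\rangle=O(W)=O(dI/d\rho)$, which gives $\langle|x-x_{\rm dom}|\rangle=O(\epsilon)$. The squared distance from a pole is comparable to $|x\mp1|$, and $U_\theta$ preserves $x$. Therefore $\langle|{\bf m}(t)-{\bf m}_{\rm dom}|^2\rangle=O(\epsilon)$ for all $t\ge0$, which is the asserted stability.

If the initial state is diffuse, (I) confines $g_t$ to a compact set of Möbius maps. Then $W$ has a positive lower bound along the motion. Since $dI/d\rho\ge c_0W$ and $I$ is bounded, $\rho$ is bounded.

Use $\theta$ as the time and $(\xi,\hat\rho)$ as the variables, with $\hat\rho=\rho-{\bf p}\cdot LM^{-1}\xi$. The system is $2\pi$-periodic in $\theta$. Its Jacobian is ${\rm diag}(M,0)/\Omega+O(\epsilon)$, because $\partial_\xi\boldsymbol\eta=L+O(\epsilon)$ and the $\rho$-derivatives of $\boldsymbol\eta$ and $\beta$ are $O(\epsilon)$. By the mean value theorem, the difference $(\xi_d,\rho_d)$ between the solution at $\theta+2\pi$ and at $\theta$ obeys a linear equation with a matrix of this form. In a norm adapted to $M$, and with some $\lambda_0>0$,

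$$
\frac{d|\xi_d|}{d\theta}\le-\lambda_0|\xi_d|+O(\epsilon)(|\xi_d|+|\rho_d|),\qquad
\Big|\frac{d\rho_d}{d\theta}\Big|\le O(\epsilon)(|\xi_d|+|\rho_d|).
$$

The cone $|\xi_d|\le|\rho_d|$ is therefore forward invariant. If the difference never enters the cone, it decays exponentially. If it enters, then either it vanishes identically or $\rho_d$ keeps its sign. In the latter case $\hat\rho(2\pi n)$ is eventually monotone, and it is bounded.

In every case the differences at $\theta=2\pi n$ are summable. Thus $(\xi,\hat\rho)$ converges at these instants to a fixed point of the return map. Since $U_{2\pi}$ is the identity, all spins on the limiting orbit have the period $\oint d\theta/\dot\theta=2\pi/\Omega+O(\epsilon)$. The convergence is that of Möbius maps and hence is uniform in ${\bf r}$.

Finally suppose $K<-1$, so that $Y'(1)<0$. Keep ${\bf m}={\bf m}_-$ on $V_-$, spread the spins of $V_+$ uniformly over a small circle $|\zeta|={\rm const}$, and take $\xi(0)=0$. By symmetry $\beta=0$. While the circle is small, $I=n_+[Y(x)-1]$ is positive. Both $I$ and $\sigma$ are comparable to $|\zeta|^2$, which is proportional to $e^{-2\rho}$.

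Since $\dot\sigma=O(\sigma\Sigma)$ and $M$ is damped, (20) preserves a bound $|\xi|\le C_1\sigma$ as long as $\sigma\le\sigma_0$. Here $C_1$ is large, $\sigma_0$ is small, and both are independent of the initial radius. Eq. (22) then gives $d\tilde\rho/dt\le-\kappa I/2$.

If $\sigma$ stayed below $\sigma_0$, then $\rho$ would be bounded above and $I$ would have a positive lower bound. This would force $\rho\to-\infty$, a contradiction. So $\sigma$ reaches $\sigma_0$ however small the initial circle is, and at that moment the distance from ${\bf m}_{\rm dom}$ is of order $\sqrt{\sigma_0}$. For $K>1$ the same argument applies with the two domains exchanged. This completes (III).

The criterion is easy to evaluate. By (5), $D>0$ whenever $\omega\le(1+\Gamma^2)h_\parallel$. From

$$
E(1\pm K)=(\Omega-\delta c^2\mp s^2)^2+\Gamma^2(c^2\pm\delta s^2)+s^2(1\mp\delta)(c^2-s^2)
$$

one has $|K|<1$ whenever $s^2\le\frac12$, and in particular for $h_\perp^2\le\frac12$. The parameters simulated in [3], $\Gamma=0.1$, $\omega=h_\parallel=2$ and $h_\perp=0.5$, satisfy both conditions.

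Both instabilities are reached by changing just one of these parameters. For $h_\parallel=1.95$ one has $s^2=1/5$, $\Omega^2=16/105$ and $\Omega\delta=19/210$. Then $R<1$ but $D\approx-4.2\times10^{-3}$, so the collective modes are not damped everywhere. For $h_\perp=0.9$ they are damped, but $K\approx1.66$ and the domain state is nonlinearly unstable.

The linear instability survives at arbitrarily weak damping. For fixed $\omega$, $h_\perp<1$ and $\nu>0$, the detuning $d=-\nu\Gamma$ gives $R\to h_\perp$ as $\Gamma\to0$, and

$$
D=-\Gamma\,\frac{\nu\,\omega\,h_\perp^2(1-h_\perp^2)}{1+\nu^2}+O(\Gamma^2)<0 .
$$

An expansion in $\Gamma$ at fixed detuning does not see this region.

Some consequences are of more general interest. Result (I) separates two phenomena that appeared together in [3]. The hamiltonian local dynamics is produced by the demagnetising field alone, and it holds even where the stationary domains are unstable. Sharp domains, by contrast, can never form from a diffuse state in this model, because (7) forbids the necessary contraction. Their formation requires the terms omitted from (1).

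The mechanism behind (I) depends neither on the spherical shape nor on the circular drive. In the laboratory frame let ${\bf H}={\bf h}(t)-\hat N\,\overline{\bf m}$, with any demagnetising tensor $\hat N$ and any bounded continuous ${\bf h}(t)$. Suppose there are $t_0,k_0>0$ such that every homogeneous solution satisfies

$$
\int_t^{t+t_0}{\bf H}\cdot{\bf m}\,dt'\le-k_0\qquad\text{for all }t .
$$

This holds, for example, if $\sup|{\bf h}|$ is below the smallest eigenvalue of $\hat N$. Then (7) holds, with some finite $\Lambda$, for every diffuse state.

To see this, note that (9) gives $|\dot S|\le2\Gamma|{\bf H}|S$, and that $\overline{\bf m}$ obeys the homogeneous equation up to the term $\Gamma C{\bf H}=O(S)$. If $S(t)$ is small enough, $\overline{\bf m}$ therefore follows a homogeneous solution for the time $t_0$, and $\Phi(t+t_0)\le\Phi(t)-\Gamma k_0/2$. By (13), applied with a sufficiently small $q$, this happens whenever $\Phi$ is large. Since $\dot\Phi$ is bounded, $\Phi$ and $\mu$ are bounded above. For this class of driven magnets the question raised in [3] thus has a positive answer: uniform instability of the homogeneous motion forces the local dynamics to be hamiltonian in the sense of (I).

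Several questions are not settled here. These are the borderline cases $R=1$, $D=0$ and $|K|=1$, the attractors that replace an unstable domain state, and whether the homogeneous state attracts all diffuse states for $R>1$. The effect of exchange, anisotropy and stray fields on the two instabilities also remains open.
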